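\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Ultrametricity and Poisson-Dirichlet Weights in Nearest-Neighbor
Spin Glasses with Continuous Spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mixed states of a class of nearest-neighbor spin glasses
must be organized as in mean-field theory. The models have the
Edwards-Anderson interaction on every bond of $\Z^d$, spins with infinitely
many values (soft Ising, XY or Heisenberg), and an arbitrarily weak generic
random single-site potential. In every dimension, at every positive
temperature, and in each macroscopic phase of a translation-covariant
metastate, the overlaps obey the full Ghirlanda-Guerra identities and are
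described by a Derrida-Ruelle cascade. A Gibbs state is pure, an atomless
mixture, or a countable mixture with Poisson-Dirichlet weights. No multispin
or long-range terms are added, and nothing is assumed about the number of
pure states or overlap values. The proof does not cover two-valued Ising
spins.
\end{abstract}

\maketitle

{\it Introduction.} It is not known whether a finite-dimensional spin glass
has many pure states at low temperature. One can still ask how such states
would have to be organized. Arguin, Newman and Stein (ANS)~\cite{ANS}
obtained identities for metastates of the Edwards-Anderson (EA)
model~\cite{EA} by differentiating twice in a local field, and verified that
Derrida-Ruelle cascades~\cite{Derrida,Ruelle} satisfy them. On this evidence
they proposed that the overlaps in any nontrivial mixed state come from such
a cascade, and that the weights of a countable mixture have a
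Poisson-Dirichlet (PD) law.

Here we prove both statements for the EA interaction, at the price of two
changes in the single-site part of the model. The spins must take infinitely
many values, and the random field is replaced by a generic random potential
acting on one spin. This covers soft Ising spins, as close to $\pm1$ as one
likes, and XY and Heisenberg spins with weak generic random anisotropy. It
does not cover spins equal to $\pm1$ exactly, the case considered by ANS.

The method is to take one derivative at each site of a box. The result is a
sum over all ways of assigning the sites to replicas. We show that the terms
assigning the whole box to a single replica cancel among themselves, because
only they contain the Boltzmann factor of every bond in the box. This yields
the identities that multispin interactions would supply, although the
Hamiltonian has none.

{\it Scenarios and earlier results.} In the droplet-scaling~\cite{FH} and
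chaotic pairs~\cite{NS} pictures, a Gibbs state drawn from the metastate is
a single pure state, up to a global spin flip. Under replica symmetry
breaking~\cite{Parisi} it is a hierarchical mixture. Our theorem allows all
of these and excludes non-hierarchical mixtures.

For the nearest-neighbor Ising model, Arguin and Damron~\cite{AD} proved
stochastic stability of the edge overlap. That property alone does not imply
ultrametricity, as the example of two uncoupled random energy models shows
(see~\cite{AK}). Panchenko's theorem~\cite{P13} does give ultrametricity, but
it requires the Ghirlanda-Guerra (GG) identities~\cite{GG} for all functions
of the overlap. Contucci, Mingione and Starr~\cite{CMS} obtained these after
adding generic perturbations to the interaction.

The work closest to ours concerns Ising models with a random coupling for
every finite set of spins. For these, Newman, Read and Stein~\cite{NRS}
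proved that the pure states in a Gibbs state are macroscopically alike.
Read~\cite{Read} then proved the PD law for countable mixtures, and the
cascade structure when the overlap also takes finitely many values. We need
neither the multispin couplings nor the restriction on overlap values. In
another direction, Aronow, Lopatto, Marinari and Parisi~\cite{ALMP} showed
that local overlaps of the Gaussian EA model in a random field converge to a
cascade as $d\to\infty$. Here $d$ is fixed.

{\it Thermodynamic states.} Each site $x\in\Z^d$ carries a spin $\sigma_x$
in a compact set $S\subset\R^N$, the support of an a priori probability
measure $m$. We assume one of the following:

(A) $N=1$ and $S$ is infinite, or $S$ has nonempty interior;

(B) $N\ge2$ and $S$ is the unit sphere.

\noindent The Hamiltonian is
\begin{equation}
\label{H}
H_\omega=-\sum_{\la xy\ra}J_{xy}\,\sigma_x\cdot\sigma_y
-\epsilon\sum_x\sum_{k\ge1}h_{x,k}\,u_k(\sigma_x),
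\end{equation}
with $\epsilon>0$ and $\omega=\{J,h\}$. The nearest-neighbor couplings are
i.i.d.\ and almost surely nonzero, but otherwise arbitrary; $\pm J$ is
allowed. The $h_{x,k}$ are i.i.d., independent of $J$, integrable, and have
an atomless law. The $u_k$ are continuous, with
$\sum_k\|u_k\|_\infty<\infty$.

The potential is generic in one of two senses. In the {\it asymmetric\/}
case, $1,u_1,u_2,\dots$ span a dense subspace of $C(S)$. In the
{\it symmetric\/} case, $m$ and all $u_k$ are even, and the span is dense in
the even functions. For scalar spins one may take $u_k=\sigma^k/k!$ or
$u_k=\sigma^{2k}/k!$, respectively. On $S=\{\pm1\}$ these choices would give
the EA model with and without a random field.

An {\it observable\/} is a continuous function of finitely many spins. In
the symmetric case we require observables to be even under the global flip,
and we identify a pure state with its flip.

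Fix $0<\beta<\infty$. A {\it metastate\/} is a translation-invariant joint
law for $\omega$ and a Gibbs state $\Gamma$ of $H_\omega$, with the
following covariance property~\cite{AW,NS}. Let $I$ be a finite set of pairs
$(x,k)$, and let $\Gamma_I$ be $\Gamma$ reweighted by
$\exp[-\beta\epsilon\sum_I h_{x,k}u_k(\sigma_x)]$. Then
$h_I=(h_{x,k})_{(x,k)\in I}$ is independent of the pair
$(\omega_{I^c},\Gamma_I)$, where $\omega_{I^c}$ is the remaining disorder.
On a torus $\Gamma_I$ is a function of $\omega_{I^c}$, so subsequential
limits with periodic boundary conditions are metastates.

We write $\la\cdot\ra$ for the average over independent replicas
$\sigma^1,\sigma^2,\dots$ from $\Gamma$, $\E$ for the average over
$(\omega,\Gamma)$, and $\E_\omega$ for the average over $\Gamma$ at fixed
$\omega$. Let $\Lambda_L$ be the cube of side $2L+1$ centered at the origin,
and $\tau_x$ the translation by $x$.

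We use the standard theory of pure states~\cite[Ch.~7]{Georgii}. For
$\Gamma$-almost every $\sigma$, the Gibbs distributions in $\Lambda_L$ with
boundary condition $\sigma$ converge to a pure state $\rho$. Given $\rho$,
the configuration has law $\rho$. The law of $\rho$ is the pure state
decomposition of $\Gamma$, and the masses of its atoms are the weights
$W_\alpha$. Pure states are tail trivial, and distinct ones are mutually
singular.

The {\it type\/} of a replica is the empirical measure
\begin{equation}
\Theta(\omega,\sigma)=\lim_{L\to\infty}|\Lambda_L|^{-1}
\sum_{x\in\Lambda_L}\delta_{\tau_x(\omega,\sigma)},
\end{equation}
with $\sigma$ and $-\sigma$ identified in the symmetric case. It records all
macroscopic properties of one replica and is unaffected by changes at
finitely many sites. By the ergodic theorem it exists almost surely, and
every translation-invariant function of $(\omega,\sigma)$ (even in $\sigma$,
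in the symmetric case) is almost surely a function of $\Theta$.

For a polynomial $g$ in finitely many spins, put $g_x=g\circ\tau_x$ and
\begin{equation}
\label{R}
R_g^{ll'}=\lim_{L\to\infty}|\Lambda_L|^{-1}
\sum_{x\in\Lambda_L}g_x(\sigma^l)\,g_x(\sigma^{l'}).
\end{equation}
The limit exists almost surely; elsewhere we take the upper limit. An
{\it overlap\/} is a finite sum of products $R_{g_1}\cdots R_{g_p}$. In the
symmetric case each $g_i$ must be even or odd, with an even number of odd
factors in each product. Overlaps are closed under sums and products, and
their arrays are positive semidefinite. They include the edge overlap, for
which $g=\sigma_0\cdot\sigma_e$ with $e$ a neighbor of $0$. They also
include the spin overlap $q$ in the asymmetric case and $q^2$ in the
symmetric case.

{\it Thermodynamic relations.} We can now state the result.

\smallskip
\noindent{\bf Theorem.} {\it In any metastate of~(\ref{H}), all replicas
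almost surely have the same type $\Theta$. Let $\E_\Theta\la\cdot\ra$ denote
expectation given $\Theta$, and let ${\bf R}$ be any finite family of
overlaps. For almost every $\Theta$ the following hold.

{\rm(a)} For $n\ge2$, every bounded measurable function $F$ of
$({\bf R}^{ll'})_{l,l'\le n}$ and every bounded measurable $\varphi$,
\begin{eqnarray}
\label{GGeq}
n\,\E_\Theta\la F\varphi({\bf R}^{1,n+1})\ra
&=&\E_\Theta\la F\ra\,\E_\Theta\la\varphi({\bf R}^{12})\ra\nonumber\\
&&+\sum_{l=2}^n\E_\Theta\la F\varphi({\bf R}^{1l})\ra .
\end{eqnarray}

{\rm(b)} Each overlap $R$ in the family is nonnegative and ultrametric,
$R^{23}\ge\min(R^{12},R^{13})$. Its off-diagonal array has the law of the
Derrida-Ruelle cascade determined by the distribution of $R^{12}$. For two
overlaps $R$ and $\tilde R$, the support of $(R^{12},\tilde R^{12})$ is
totally ordered.

{\rm(c)} Let $\lambda$ be the probability that two replicas lie in different
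pure states. If $\lambda=0$, then $\Gamma$ is a single pure state. If
$\lambda=1$, its decomposition has no atoms. Otherwise $\Gamma$ is a
countably infinite mixture, and its ranked weights are
${\rm PD}(\lambda)$. Moreover, $\lambda$ is the probability that the edge
overlap lies strictly below the pure state self-overlap. In the asymmetric
case this also holds for the spin overlap.}
\smallskip

Conditioning on $\Theta$ only separates macroscopically different phases. It
plays the role of the indecomposable metastates of~\cite{Read}.

Everything will follow from one identity.

\smallskip
\noindent{\bf Proposition.} {\it Let $B\subset\Z^d$ be a finite box and
$n\ge1$. Let $F(\omega,\sigma^1,\dots,\sigma^n)$ be bounded and measurable,
with no dependence on the $\sigma_x^l$ or $h_{x,k}$ with $x\in B$. Let
$\Psi$ be a polynomial in finitely many spins of the $n$ replicas. If
$\E_\omega\la F\Psi\ra=0$ almost surely, then almost surely, for every
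observable $g$ supported in $B$,}
\begin{equation}
\label{key}
\E_\omega\Big\la F\Psi\Big(\sum_{l=1}^n g(\sigma^l)
-n\,g(\sigma^{n+1})\Big)\Big\ra=0 .
\end{equation}

If $g$ were a term of the Hamiltonian with a continuous random coefficient,
(\ref{key}) would be the derivative of the hypothesis in that coefficient.
To reach all $g$ we use the following fact, proved in the Supplementary
Notes.

\smallskip
\noindent{\bf Lemma.} {\it Let $Q_1,\dots,Q_s$ be quadratic forms
$\sum_{\la xy\ra\subset B}c_{xy}\,a_x\cdot a_y$ with distinct real
coefficient vectors $(c_{xy})$. Let $E_1,\dots,E_s$ be entire functions of
$a\in(\C^N)^B$ with $|E_j(a)|\le Ce^{C|a|}$. If $\sum_je^{Q_j}E_j=0$ on
$S^B$, then each $E_j$ vanishes on $S^B$.}
\smallskip

We prove the Proposition in three steps. The first extends the
differentiation in~\cite{ANS}. Enumerate $B=\{x_1,\dots,x_r\}$, choose
indices $k_1,\dots,k_r$, and set $v_i=u_{k_i}$ and $I=\{(x_i,k_i):i\le r\}$.
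Let $\la\cdot\ra_t$ be the replica average in $\Gamma_I$ reweighted by
$\exp\sum_it_iv_i(\sigma_{x_i})$, and put
\[
A(t)=\E\big[\la F\Psi\ra_t\,\big|\,\omega_{I^c}\big].
\]
The function $\la F\Psi\ra_t$ is holomorphic and bounded by
$2^n\|F\Psi\|_\infty$ when
$\sum_i|{\rm Im}\,t_i|\,\|v_i\|_\infty<\pi/3$. Hence $A$ is real analytic.

By covariance, $A(\beta\epsilon h_I)=\E_\omega\la F\Psi\ra=0$ for almost
every $h_I$. A real analytic function that vanishes almost everywhere for a
product of atomless measures vanishes identically, as one sees one variable
at a time. Thus $A\equiv0$. Differentiate once in each $t_i$, at
$t=\beta\epsilon h_I$. Each derivative introduces one new replica, and we
obtain
\begin{equation}
\label{mixed}
\E_\omega\Big\la F\Psi\prod_{i=1}^r
\Big(\sum_{l=1}^{n_i}v_i(\sigma^l_{x_i})
-n_i\,v_i(\sigma^{n_i+1}_{x_i})\Big)\Big\ra=0,
\end{equation}
where $n_i=n+i-1$. For almost every $\omega$ this holds for all choices of
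the indices. It is multilinear in the $v_i$, and it holds trivially if some
$v_i$ is constant. By genericity it therefore holds for all continuous $v_i$
(all even ones in the symmetric case). Fix such an $\omega$.

The second step writes~(\ref{mixed}) as an integral over $S^B$. Expanding
the product gives a sum over maps $\pi$ from $B$ to the replica indices,
with numerical coefficients $\gamma_\pi$. The term labeled $\pi$ involves
the {\it marked\/} spins $\sigma_x^{\pi(x)}$, $x\in B$. The constant map
$\pi\equiv l$ has coefficient $1$ for $l\le n$ and $-n$ for $l=n+1$. No
other constant map occurs.

Condition on all unmarked spins and apply the Gibbs property in each
replica. Since $F$ does not depend on the marked spins, every continuous $f$
on $S^B$ satisfies
\begin{equation}
\label{density}
\E_\omega\big\la F\Psi f\big((\sigma_x^{\pi(x)})_{x\in B}\big)\big\ra
=\int f\,e^{Q_\pi}E_\pi\,dM .
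\end{equation}
Here
\begin{eqnarray*}
M(da)&=&\prod_{x\in B}e^{\beta\epsilon\sum_kh_{x,k}u_k(a_x)}\,m(da_x),\\
Q_\pi(a)&=&\beta\sum_{\la xy\ra\subset B:\ \pi(x)=\pi(y)}
J_{xy}\,a_x\cdot a_y,\\
E_\pi(a)&=&\E_\omega\big\la F\,\Psi_a\,Z^{-1}
e^{\sum_{x\in B}a_x\cdot b_x}\big\ra .
\end{eqnarray*}
In the last line, $\Psi_a$ is $\Psi$ with the marked spins set equal to $a$,
and $Z$ is the conditional partition function of the marked spins. The field
$b_x$ is $\beta\sum_yJ_{xy}\sigma_y^{\pi(x)}$, summed over those neighbors
$y$ of $x$ that are unmarked in replica $\pi(x)$.

At fixed $\omega$ both $b_x$ and $Z^{-1}$ are bounded. So $E_\pi$ is entire
and obeys the growth bound of the Lemma. The measure $M$ does not depend on
$\pi$ and has support $S^B$. In the asymmetric case,
(\ref{mixed}) and~(\ref{density}) therefore give
\begin{equation}
\label{sum}
\sum_\pi\gamma_\pi\,e^{Q_\pi(a)}E_\pi(a)=0\qquad(a\in S^B).
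\end{equation}

The third step uses the bonds. Let
$Q_B=\beta\sum_{\la xy\ra\subset B}J_{xy}\,a_x\cdot a_y$. The box is
connected and no coupling vanishes, so $Q_\pi=Q_B$ exactly when $\pi$ is
constant. Group the terms of~(\ref{sum}) by their quadratic forms and apply
the Lemma. We find
\[
\sum_{\pi\ {\rm constant}}\gamma_\pi E_\pi(a)=0\qquad(a\in S^B).
\]
Multiplying by $g\,e^{Q_B}$ and integrating against $M$ gives~(\ref{key}),
by~(\ref{density}).

In the symmetric case the $v_i$ are even, and $M$ is invariant under each
flip $a_x\to-a_x$. We then obtain~(\ref{sum}) with $a$ replaced by
$\eta a=(\eta_xa_x)_{x\in B}$ and summed over $\eta\in\{\pm1\}^B$. The form
$Q_\pi(\eta a)$ equals $Q_B(a)$ exactly when both $\pi$ and $\eta$ are
constant. The Lemma gives
$\sum_{\pi\ {\rm constant}}\gamma_\pi[E_\pi(a)+E_\pi(-a)]=0$, which
yields~(\ref{key}) for even $g$. This proves the Proposition.

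{\it Single-replica equivalence.} With~(\ref{key}) available, we can follow
the argument of~\cite{NRS}. Let $\Theta^l$ be the type of replica $l$, let
$\chi$ be the indicator of a Borel set of types, and take
$F=\chi(\Theta^1)-\E\la\chi(\Theta^1)\ra$. The quantity $\E_\omega\la F\ra$
is a translation-invariant function of $\omega$ with mean zero, so it
vanishes by ergodicity. The Proposition, with $n=1$, $\Psi=1$ and all boxes
$B$, gives
\[
\E_\omega\la\chi(\Theta^1)\,[g(\sigma^1)-g(\sigma^2)]\ra=0
\]
for all observables $g$. At fixed $\omega$ this is an equality of two finite
measures, so it extends to all bounded measurable $g$ (even, in the
symmetric case). Choosing $g=\chi(\Theta(\omega,\cdot))$ gives
$\E\la\chi(\Theta^1)[1-\chi(\Theta^2)]\ra=0$. A countable family of Borel
sets separates types, so $\Theta^1=\Theta^2$ almost surely. In particular
the replicas remain exchangeable given $\Theta$.

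{\it Ghirlanda-Guerra identities.} Let $F$ be as in~(a). The conditional
expectation of $F$ given $(\omega,\sigma^1)$, or given
$(\omega,\pm\sigma^1)$ in the symmetric case, is translation invariant. It
is therefore the function $\bar F(\Theta^1)=\E_\Theta\la F\ra$.
Consequently
\begin{equation}
\label{indep}
\E_\omega\la\chi(\Theta^1)\,(F-\bar F)\,\psi(\sigma^1)\ra=0
\end{equation}
for every bounded measurable $\chi$ and every observable $\psi$.

Let $g$ be a polynomial observable. Apply the Proposition to
$\chi\,(F-\bar F)$, with $\Psi=g(\sigma^1)$. The term $l=1$ in~(\ref{key})
vanishes, by~(\ref{indep}) with $\psi=g^2$. Write
$K^{1l}=g(\sigma^1)g(\sigma^l)$. In the terms containing $\bar F$, each
$K^{1l}$ with $l\ge2$ can be replaced by $K^{12}$. What remains is
\begin{equation}
\label{local}
n\,\E\la\chi FK^{1,n+1}\ra=\E\la\chi\bar FK^{12}\ra
+\sum_{l=2}^n\E\la\chi FK^{1l}\ra .
\end{equation}

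Now take $g=\prod_{i=1}^p(g_i)_{y_i}$ and average over
$y_1,\dots,y_p\in\Lambda_L$. The average of $K^{1l}$ is a product of $p$
averages of the form~(\ref{R}), so it converges boundedly to
$R^{1l}_{g_1}\cdots R^{1l}_{g_p}$. Hence~(\ref{local}) holds with $K$
replaced by any overlap, and so by any polynomial in ${\bf R}$. Since $\chi$
is arbitrary, (\ref{GGeq}) holds for almost every $\Theta$, simultaneously
for all monomials $F$ and $\varphi$. The overlaps are bounded, so their
moments determine their laws. This proves~(a).

{\it Derrida-Ruelle cascades and Poisson-Dirichlet distributions.} A
$k$-step cascade has parameters $0<\lambda_1<\dots<\lambda_k<1$ and
$0\le q_1<\dots<q_{k+1}$. Its states are the leaves of a tree of depth $k$.
The children of each vertex at depth $j-1$ carry the points of an
independent Poisson process of intensity $s^{-1-\lambda_j}ds$ on
$(0,\infty)$. The weight of a leaf is proportional to the product of the
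points along its path. Two leaves whose paths first differ at depth $j$ have
overlap $q_j$, and a leaf has overlap $q_{k+1}$ with itself. For $k=1$ the
ranked weights define ${\rm PD}(\lambda_1)$.

We use the following theorem of Panchenko~\cite{P13}, in the form given
in~\cite[Ch.~2]{Pbook}. Suppose that a bounded, exchangeable, positive
semidefinite array satisfies the GG identities for all bounded measurable
$\varphi$. Then it is nonnegative and ultrametric, and the law of its
off-diagonal entries is determined by the law $\zeta$ of one entry. If
$\zeta$ consists of atoms $q_1<\dots<q_{k+1}$, this is the law of the
$k$-step cascade with $\lambda_j=\zeta([0,q_j])$. In general it is the limit
of such laws along finitely supported approximations of $\zeta$.

By~(a) this theorem applies to every overlap. The last claim of~(b) follows
from the synchronization argument of~\cite{P15}. Suppose that the support of
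$(R^{12},\tilde R^{12})$ contains $(a,\tilde a)$ and $(b,\tilde b)$, with
$a<b$ and $\tilde a>\tilde b$. By~(\ref{GGeq}) with $n=2$, there is positive
probability that the replica pairs $12$ and $13$ lie arbitrarily near these
two points, respectively. Ultrametricity of $R$ and of $\tilde R$ then puts
the pair $23$ near $(a,\tilde b)$. This violates ultrametricity of the
overlap $R+\tilde R$.

For~(c), let $\phi$ be any nonconstant polynomial observable. The
Supplementary Notes show that its pure state self-overlap $q_\phi$ is a
function of $\Theta$, that $R_\phi^{12}\le q_\phi$, and that almost surely
\begin{equation}
\label{same}
R_\phi^{12}=q_\phi\iff
\text{replicas 1, 2 are in the same pure state.}
\end{equation}
Applied to $\sigma_0\cdot\sigma_e$, or to the components of $\sigma_0$, this
proves the last two assertions of~(c).

Partition the replicas according to their pure states, and
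apply~(\ref{GGeq}) with $\varphi={\bf 1}\{R_\phi=q_\phi\}$. Given the
partition of the first $n$ replicas, replica $n+1$ joins a given block of
size $j$ with probability
\begin{equation}
\frac{(1-\lambda)+(j-1)}{n}=\frac{j-\lambda}{n}.
\end{equation}
This is the Chinese restaurant process with parameters $(\lambda,0)$. It has
one block if $\lambda=0$ and only singletons if $\lambda=1$. Otherwise its
ranked block frequencies sum to one and are
${\rm PD}(\lambda)$~\cite[Chs.~3,~4]{Pitman}. By the law of large numbers
these frequencies are the weights $W_\alpha$. The Theorem is proved.

{\it Discussion.} For the models~(\ref{H}), a cascade is the only possible
overlap structure. This holds with finitely or infinitely many levels, and
for countable or continuous mixtures. We have not shown that nontrivial
mixtures occur: $\lambda=0$ is always an allowed outcome.

The single-site disorder supplies all the derivatives, while the couplings
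enter only through the connectivity of the bonds. The Theorem therefore also
applies to constant couplings. Examples are magnets with generic random
anisotropy, and elastic manifolds with bounded displacements in a generic
random potential.

Both hypotheses on the single-site model are essential to the proof. The
infinite family of potentials makes the marked spin values arbitrary. The
infinite spin space allows them to be continued to complex infinity, where
each bond factor can be recognized by its growth. For Ising spins the Lemma
is false, since $e^{Jaa'}=\cosh J+aa'\sinh J$ on $\{\pm1\}^2$, and the
one-replica terms of~(\ref{mixed}) cannot be separated in this way. Letting
soft spins shrink to $\pm1$ does not settle that case, because a given Ising
metastate need not arise as such a limit. The present work thus leaves open
the proposal of ANS for two-valued spins.

\begin{thebibliography}{99}
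\bibitem{ANS} L.-P. Arguin, C. M. Newman, and D. L. Stein, Phys. Rev. Lett.
{\bf 115}, 187202 (2015).
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F {\bf 5}, 965
(1975).
\bibitem{Derrida} B. Derrida, J. Physique Lett. {\bf 46}, L401 (1985).
\bibitem{Ruelle} D. Ruelle, Commun. Math. Phys. {\bf 108}, 225 (1987).
\bibitem{FH} D. S. Fisher and D. A. Huse, Phys. Rev. Lett. {\bf 56}, 1601
(1986).
\bibitem{NS} C. M. Newman and D. L. Stein, Phys. Rev. Lett. {\bf 76}, 4821
(1996).
\bibitem{Parisi} G. Parisi, Phys. Rev. Lett. {\bf 43}, 1754 (1979).
\bibitem{AD} L.-P. Arguin and M. Damron, arXiv:1010.2677.
\bibitem{AK} L.-P. Arguin and N. Kistler, arXiv:0902.0294.
\bibitem{P13} D. Panchenko, Ann. Math. {\bf 177}, 383 (2013).
\bibitem{GG} S. Ghirlanda and F. Guerra, J. Phys. A {\bf 31}, 9149 (1998).
\bibitem{CMS} P. Contucci, E. Mingione, and S. Starr, arXiv:1212.5281.
\bibitem{NRS} C. M. Newman, N. Read, and D. L. Stein, arXiv:2207.10208.
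\bibitem{Read} N. Read, arXiv:2406.13071.
\bibitem{ALMP} P. M. Aronow, P. Lopatto, E. Marinari, and G. Parisi,
arXiv:2612.47098.
\bibitem{AW} M. Aizenman and J. Wehr, Commun. Math. Phys. {\bf 130}, 489
(1990).
\bibitem{Georgii} H.-O. Georgii, {\it Gibbs Measures and Phase
Transitions\/} (de Gruyter, 1988).
\bibitem{Pbook} D. Panchenko, {\it The Sherrington-Kirkpatrick Model\/}
(Springer, 2013).
\bibitem{P15} D. Panchenko, Ann. Probab. {\bf 43}, 3494 (2015).
\bibitem{Pitman} J. Pitman, {\it Combinatorial Stochastic Processes\/}
(Springer, 2006).
\bibitem{Titchmarsh} E. C. Titchmarsh, {\it The Theory of Functions\/},
2nd ed. (Oxford, 1939), Ch.~5.
\end{thebibliography}

\clearpage
\onecolumngrid
\begin{center}{\large\bf Supplementary Notes}\end{center}

\section*{I. Separation of the bond factors}

We prove the Lemma, which is a variant of Borel's classical theorem on the
linear independence of exponentials. We begin with one variable. Let
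$c_1,\dots,c_s\in\C$ be distinct, and let $f_j$ be holomorphic on
$\C\setminus\{0\}$ with $|f_j(z)|\le Ce^{C|z|}$ for $|z|\ge1$. We claim that
\begin{equation}
\label{one}
\sum_je^{c_jz^2}f_j(z)\equiv0\quad\Longrightarrow\quad
f_1=\dots=f_s=0 .
\end{equation}
After rotating $z$ and relabeling, we may assume
${\rm Re}\,c_1<{\rm Re}\,c_j$ for $j>1$. Solving for $f_1$ gives
$|f_1(1+iy)|\le C'e^{-\delta y^2}$ for real $y$ and some $\delta>0$. We now
use Carlson's argument~\cite{Titchmarsh}. For $K>0$ set
\[
G(z)=f_1(1+z)\,e^{Kz-z\log(1+z)},\qquad{\rm Re}\,z\ge0 .
\]
At $z=iy$ the exponential has modulus at most $e^{\pi|y|/2}$. So
$|G|\le C''$ on the imaginary axis, with $C''$ independent of $K$. Also $G$
is bounded on the positive real axis and has order at most one. The
Phragm\'en-Lindel\"of principle in each quadrant shows that $G$ is bounded,
and the same principle in the half-plane then gives $|G|\le C''$. Letting
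$K\to\infty$ forces $f_1=0$, and~(\ref{one}) follows by induction.

In case~(A), no nonzero entire function on $\C^N$ vanishes on $S$. Applying
this one site at a time, $\sum_je^{Q_j}E_j$ vanishes on all of $(\C^N)^B$.
The numbers $Q_j(a)$ are distinct for a dense set of real $a$. For such $a$,
apply~(\ref{one}) with $c_j=Q_j(a)$ and $f_j(z)=E_j(za)$ to get $E_j(a)=0$.
Continuity completes the proof.

In case~(B), let ${\cal M}$ be the set of families $(a_x,a'_x)_{x\in B}$ of
orthonormal pairs in $\R^N$. If $N=2$, require the pairs to be positively
oriented on even sites and negatively oriented on odd sites. Then ${\cal M}$
is a connected real analytic manifold, and it projects onto $S^B$. Put
\[
w_x=\tfrac12(a_x-ia'_x),\qquad a(z)=zw+z^{-1}\bar w .
\]
For $|z|=1$ the point $a(z)$ lies in $S^B$, and $a(1)=a$. Hence
$\sum_je^{Q_j(a(z))}E_j(a(z))=0$ on the unit circle, and so for all
$z\ne0$. We have $Q_j(a(z))=Q_j(w)z^2+p_j(z)$, where $p_j$ is holomorphic
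for $z\neq0$ and bounded for $|z|\ge1$. If the $Q_j(w)$ are distinct,
then~(\ref{one}) with $f_j(z)=e^{p_j(z)}E_j(a(z))$ gives $E_j(a)=0$.

It remains to show that the $Q_j(w)$ are distinct on a dense subset of
${\cal M}$. By analyticity it suffices to check that
$\sum c_{xy}\,w_x\cdot w_y$ is not identically zero on ${\cal M}$ when
$c\ne0$. Let $\xi=\frac12(1,-i,0,\dots,0)$. Take $w_x=e^{i\theta_x}\xi$ on
even sites and $w_x=e^{i\theta_x}\bar\xi$ on odd sites; these correspond to
points of ${\cal M}$. The sum becomes
$\frac12\sum c_{xy}\,e^{i(\theta_x+\theta_y)}$, a nonzero trigonometric
polynomial.

\section*{II. Overlaps distinguish pure states}

We prove~(\ref{same}). Let $\rho_l$ be the pure state of replica $l$, with
expectation $\la\cdot\ra_l$. By the ergodic theorem the limit
\[
q_\phi=\lim_{L\to\infty}|\Lambda_L|^{-1}
\sum_{x\in\Lambda_L}\la\phi_x\ra_1^2
\]
exists almost surely. It is a translation-invariant function of
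$(\omega,\sigma^1)$, even in the symmetric case. So it is a function of
$\Theta$, and replica 2 gives the same value.

Given $\rho_1$ and $\rho_2$, the two replicas are independent with these
laws. The overlap $R_\phi^{12}$ is tail measurable in each replica
separately, so it is almost surely constant. Taking its conditional
expectation inside the limit~(\ref{R}) gives
\begin{equation}
\label{dist}
q_\phi-R^{12}_\phi=\tfrac12\lim_{L\to\infty}|\Lambda_L|^{-1}
\sum_{x\in\Lambda_L}\big(\la\phi_x\ra_1-\la\phi_x\ra_2\big)^2 .
\end{equation}
Thus $R_\phi^{12}\le q_\phi$, with equality if the pure states coincide.

For the converse, let $D=\{R_\phi^{12}=q_\phi(\Theta^1)\}$. This event is
translation invariant and unaffected by changes at finitely many sites.
Multiply~(\ref{dist}) by ${\bf 1}_D$ and take expectations. Translation
invariance shows that $\la\phi\ra_1=\la\phi\ra_2$ almost surely on $D$. Call
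the common value $\mu$.

Fix a box $B$, and let $\rho_l^B$ be $\rho_l$ reweighted so as to remove the
single-site potentials in $B$. It is the limit of the finite-volume
distributions with boundary condition $\sigma^l$ and with $h_{x,k}=0$ for
$x\in B$. Hence it does not depend on the spins or potentials in $B$, and
together with $\omega$ it determines $\rho_l$.

Let $T$ be a bounded measurable function of $(\rho_1^B,\rho_2^B)$. Take
$n=2$, $F=T\,{\bf 1}_D$ and $\Psi=\phi(\sigma^1)-\phi(\sigma^2)$. Then
$\la F\Psi\ra=0$ almost surely, so the Proposition applies. The term
of~(\ref{key}) containing the third replica is
$-2\,\E_\omega[\la F\Psi\ra\la g\ra]=0$. Conditioning the other two terms on
the pure states leaves
\[
\E_\omega\Big\la T\,{\bf 1}_D\,
\big[\la(\phi-\mu)g\ra_1-\la(\phi-\mu)g\ra_2\big]\Big\ra=0 .
\]
Both ${\bf 1}_D$ and the bracket are almost surely functions of
$(\omega,\rho_1^B,\rho_2^B)$, and $T$ is arbitrary. So the bracket vanishes
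almost surely on $D$. Letting $B$ and $g$ range over countable determining
families, we obtain on $D$ the equality of signed measures
\[
(\phi-\mu)\,\rho_1=(\phi-\mu)\,\rho_2 ,
\]
where in the symmetric case each $\rho_l$ is averaged with its flip.

If the two states were distinct they would be mutually singular, and both
sides would vanish. Then $\phi=\mu$ almost surely under $\rho_1$. This is
impossible, because $\phi$ is continuous and nonconstant, and every Gibbs
state has full support in $S^{\Z^d}$. Hence the two pure states coincide
on $D$.

\end{document}
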